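\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\al{\alpha}
\def\de{\delta}
\def\ep{\varepsilon}
\def\lam{\lambda}
\def\na{\nabla}
\def\cB{\mathcal B}
\def\cM{\mathcal M}

\title{The threshold for the existence of extremal functions for Moser--Trudinger type inequalities in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the supremum of $\int_{\R^N}|x|^{-N\beta}F(u)\,dx$ over the unit ball of $W^{1,N}(\R^N)$, for all $N\ge2$ and $0\le\beta<1$. We find the optimal conditions on the leading terms of $F$ at zero and at infinity that guarantee a maximizer. This sharpens an existence theorem of V.~H.~Nguyen and answers a question left open by him. When concentration is the obstruction, we determine the threshold to all orders: a pair of asymptotic expansions guarantees a maximizer if and only if the expansion at infinity lies strictly above a formal series determined by the expansion at zero. The proof reduces the problem, near concentration, to a smooth function of finitely many variables.
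\end{abstract}

\section{Introduction}
Let $N\ge2$ and $\beta\in[0,1)$, and let $\omega_{N-1}$ be the area of the unit sphere of $\R^N$. Throughout the paper
\[
p=\frac N{N-1},\qquad \al_N=N\omega_{N-1}^{1/(N-1)},\qquad \al=(1-\beta)\al_N,\qquad \Phi_N(s)=e^s-\sum_{j=0}^{N-2}\frac{s^j}{j!},
\]
and $\|u\|^N=\|\na u\|_N^N+\|u\|_N^N$. The whole space form of Moser's inequality \cite{Moser} is
\begin{equation}\label{MT}
\sup_{\|u\|\le1}\int_{\R^N}|x|^{-N\beta}\Phi_N(\al|u|^p)\,dx<\infty .
\end{equation}
It is due to Ruf \cite{Ruf} and Li and Ruf \cite{LR} for $\beta=0$, and to Adimurthi and Yang \cite{AY} for $\beta>0$. The study of maximizers began with Carleson and Chang \cite{CC} on the ball. For \eqref{MT} they were found in \cite{Ruf,LR,Ishi,LY}.

Following the work of de Figueiredo, do \'O and Ruf \cite{FOR} on the ball, Nguyen \cite{Ng} considered
\[
MT(N,\beta,F)=\sup_{\|u\|\le1}J_F(u),\qquad J_F(u)=\int_{\R^N}|x|^{-N\beta}F(u)\,dx .
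\]
When $t$ is the argument of $F$, we write $s=\al|t|^p$. The functions in \cite{Ng} are even, $C^1$, strictly increasing on $\R_+$ and satisfy $0\le F\le\Phi_N(s)$. For $F$ of critical growth, \cite[Theorem 1.1]{Ng} gives a maximizer provided that
\begin{equation}\label{old}
F(t)\ge\Phi_N(s)-\lam|t|^N\quad\text{for some }\lam<\lam_0:=\frac{\al^{N-1}}{(N-1)!},
\end{equation}
and, when $\beta=0$, that $F$ has a suitable expansion at zero. Whether \eqref{old} can be dropped was left open there.

Much has been learned since about related problems. On planar domains, where Pruss \cite{Pruss} had shown that perturbations can destroy maximizers, precise criteria were obtained by Mancini and Martinazzi \cite{MM} and Thizy \cite{Thizy}. Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS} found three terms of the threshold nonlinearity on the disk and for the exact growth inequality on $\R^2$. Nakanishi \cite{Nak} gives an extension to higher dimensions. Hu, Wu and Zou \cite{HWZ} recently computed the leading energy correction on balls in dimension $N\ge3$ and applied it to perturbed inequalities. For $MT(N,\beta,F)$ itself, the family $F=e^{4\pi t^2}-1-\lam|t|^q$ with $N=2$, $\beta=0$ is now completely understood, by the work of Chen, Lu and Zhu \cite{CLZ}, Chen, Jiang, Lu and Zhu \cite{CJLZ}, and Guo and Liu \cite{GL}.

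In this paper we treat general $F$, for all $N$ and $\beta$. We call $F$ \emph{admissible} if
\begin{description}
\item (A1) $F$ is continuous and even, and is nondecreasing on $\R_+$ in case $\beta>0$;
\item (A2) the limit $C(F)=\lim_{t\to0}|t|^{-N}F(t)$ exists in $\R$;
\item (A3) as $t\to\infty$, $e^{-s}F(t)$ tends to $0$ ($F$ is \emph{subcritical}) or to $1$ ($F$ is \emph{critical}).
\end{description}
Let $G$ be the positive radial solution of $-\Delta_NG+G^{N-1}=\de_0$ which decreases to $0$ at infinity. There are constants $A_0\in\R$ and $c>0$ such that (see \cite{LR,Ng})
\begin{equation}\label{G}
G=-\frac N{\al_N}\ln|x|+A_0+O(|x|^c),\qquad |x||\na G|=\frac N{\al_N}+O(|x|^c)\qquad(x\to0).
\end{equation}
We need the constants
\[
h=\sum_{j=1}^{N-1}\frac1j,\qquad \kappa_N=\frac N2\sum_{j=1}^{N-1}\frac1{j^2},\qquad d=\frac{|B_1|}{1-\beta}e^{\al A_0+h},
\]
\[
I_\mu=\al^\mu\int_{\R^N}\frac{G^{N\mu}}{|x|^{N\beta}}dx,\qquad B_N=\sup_{u\ne0}\frac{\|u\|_{2N}^{2N}}{\|\na u\|_N^N\|u\|_N^N}.
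\]
Set $d_{ncl}=d$ if $F$ is critical and $d_{ncl}=0$ otherwise. Set $d_{nvl}=\max\{C(F),0\}$ if $\beta=0$ and $d_{nvl}=0$ otherwise. These are the concentrating and vanishing levels computed in \cite{Ng}. Finally let
\[
a(F)=\liminf_{t\to\infty}s\,\bigl(e^{-s}F(t)-1\bigr),\qquad b(F)=\liminf_{t\to0}\frac{F(t)-C(F)|t|^N}{t^{2N}} .
\]

\begin{theorem}\label{main}
Let $F$ be admissible. Then $MT(N,\beta,F)$ is attained in each of the following cases.
\begin{description}
\item (i) $d_{ncl}=d_{nvl}=0$.
\item (ii) $F$ is critical, $d_{nvl}\le d$, and
\[
a(F)+\kappa_N+\frac{I_1}{d}\,C(F)>0 .
\]
\item (iii) $d_{nvl}>0$, $d_{nvl}\ge d_{ncl}$, and $b(F)>C(F)/B_N$.
\end{description}
Conversely, prescribe a type of growth and real values $C(F)\ge0$, $b(F)$ and, in the critical case, $a(F)$, with $b(F)\ge0$ if $C(F)=0$. If none of (i)--(iii) holds, then there is an admissible $F\in C^1$ with these data, strictly increasing on $\R_+$, for which $MT(N,\beta,F)$ is not attained. If $C(F)<\lam_0$ and, in the critical case, $a(F)\le0$, we can also arrange $F\le\Phi_N(s)$.
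\end{theorem}

Theorem \ref{main} contains all four parts of \cite[Theorem 1.1]{Ng}. We show in Lemma \ref{beta0} that $d>\lam_0$ when $\beta=0$ and $N\ge3$. Hence, for $(N,\beta)\ne(2,0)$, a critical $F$ in the class of \cite{Ng} has a maximizer as soon as
\[
F(t)\ge e^s\Bigl(1-\frac\kappa s\Bigr)\quad\text{for large $t$, with some }\kappa<\kappa_N .
\]
In particular, every $\lam$ is then allowed in \eqref{old}, and no expansion at zero is needed. On the other hand, for every $N$ and $\beta$ that class contains critical functions without a maximizer. This answers the question of \cite{Ng}.

When the expression in (ii) vanishes, further terms of $F$ decide. Our second theorem gives the threshold to all orders. Let $1=\mu_1<\mu_2<\cdots$ tend to infinity and form a set closed under addition. The exponents of $\Phi_N$ correspond to $\mu_j=(N+j-2)/(N-1)$. We consider asymptotic expansions
\begin{equation}\label{exp}
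F(t)\sim\sum_{j\ge1}C_j|t|^{N\mu_j}\quad(t\to0),\qquad e^{-s}F(t)\sim1+\sum_{j\ge1}a_js^{-\mu_j}\quad(t\to\infty).
\end{equation}

\begin{theorem}\label{all}
There are polynomials $a_j^*=a_j^*(C_1,\dots,C_j)$, depending only on $N$, $\beta$ and the exponents, with the following property. Let $F$ be admissible and nondecreasing on $\R_+$, with expansions \eqref{exp} and $d_{nvl}<d$. Then the following are equivalent.
\begin{description}
\item (a) $MT(N,\beta,\widetilde F)$ is attained for every admissible $\widetilde F$ with the same expansions as $F$.
\item (b) $a_j\ne a_j^*$ for some $j$, and $a_j>a_j^*$ for the first such $j$.
\end{description}
Moreover $a_1^*=-\kappa_N-C_1I_1/d$, and $a_j^*=-C_jI_{\mu_j}/d$ whenever $1<\mu_j<2$.
\end{theorem}

The quantifier in (a) cannot be avoided. Indeed, by enlarging any admissible $F$ on a compact subset of $(0,\infty)$ one can push the supremum above $d_{ncl}$ and $d_{nvl}$, and then it is attained. We do not pursue the higher order terms at the vanishing borderline $b(F)=C(F)/B_N$.

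\begin{corollary}\label{cor}
Write $\Phi(t)=\Phi_N(\al|t|^p)$.
\begin{description}
\item (i) Let $N\ge3$ and $\beta=0$. If $q>N$, then $MT(N,0,\Phi-\lam|t|^q)$ is attained for all $\lam\in\R$. There is a finite $\lam^*>\lam_0+\kappa_Nd/(N-1)$ such that $MT(N,0,\Phi-\lam|t|^N)$ is attained if and only if $\lam\le\lam^*$.
\item (ii) For all $N,\beta$ and all large $r$, the supremum of $J_\Phi$ under the constraint $\|\na u\|_N^r+\|u\|_N^N=1$ is not attained.
\end{description}
\end{corollary}

Part (i) is the counterpart of \cite{CJLZ,GL} for $N\ge3$. The thresholds caused by vanishing in the plane are absent here. Part (ii) shows that the upper threshold for the exponent $r$ in \cite{Ng2} is finite, a question recorded as open in \cite{CJLZ}.

All these results come from a description of the best value of $J_F$ at a given height of concentration. We measure this height at the sphere which splits the energy into halves, a device of \cite{IMNS}. Below, \emph{radial} means nonnegative, spherically symmetric and nonincreasing.

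\begin{definition}
For $S>0$, let $X_S$ be the set of radial $u$ for which there is $R>0$ such that the integrals of $|\na u|^N+u^N$ over $\{|x|<R\}$ and over $\{|x|>R\}$ are both at most $1/2$, and
\[
\al(2u(R))^p=S,\qquad -N(1-\beta)\ln R\le S/2-\al A_0+1 .
\]
We put $\cM_F(S)=\sup_{u\in X_S}J_F(u)$.
\end{definition}

\begin{theorem}\label{red}
Let $1\le\mu_1<\dots<\mu_k$. There is a function $\mathcal H(\ep,x,\eta)$, smooth near the origin of $\R\times\R^k\times\R^k$, with
\[
\mathcal H(\ep,x,\eta)=d\Bigl(1+\kappa_N\ep+\sum_j\eta_j\Bigr)+\sum_jI_{\mu_j}x_j+O(\ep^2+|x|^2+|\eta|^2),
\]
such that the following holds. If $F$ is continuous, equals $\sum_{j\le k}C_j|t|^{N\mu_j}$ for small $|t|$, and equals $e^s(1+\sum_{j\le k}a_js^{-\mu_j})$ for large $|t|$, then
\[
\cM_F(S)=\mathcal H\bigl(S^{-1},(C_jS^{-\mu_j})_j,(a_jS^{-\mu_j})_j\bigr)+O(e^{-cS^{1/N}})\qquad(S\to\infty).
\]
\end{theorem}

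We call such an $F$ a \emph{model}. The constant $\kappa_N$ comes from the core of the concentrating function, which is the same as on a ball. For $N=2$ it is the coefficient found in \cite{Thizy,IMNS}, and for $N\ge3$ it should be compared with \cite{Nak,HWZ}. The new point is the smooth dependence on the parameters, both in the core and in the tail, which gives all orders at once.

Section 2 collects preliminary facts. We prove Theorem \ref{red} in Section 3, Theorem \ref{main} in Section 4, and Theorem \ref{all} and Corollary \ref{cor} in Section 5. The variational problem for the core, used in Section 3, is solved in Section 6.

\section{Preliminaries}
The letters $c,C$ denote positive constants that may change from line to line. For admissible $F$, symmetric decreasing rearrangement does not increase $\|u\|$ and does not decrease $J_F(u)$. So maximizers and maximizing sequences can be taken radial.

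Dilating $u$ until $\|u\|_N^N=1-\vartheta^N$ and applying \eqref{MT}, we obtain the following.

\begin{lemma}\label{sub}
If $\|\na u\|_N\le\vartheta<1$, then $\int_{\R^N}|x|^{-N\beta}\Phi_N(\al|u|^p)\,dx\le C_\vartheta\|u\|_N^{N(1-\beta)}$.
\end{lemma}

We also use an inequality of Carleson and Chang \cite[Lemma 1]{CC}.

\begin{lemma}\label{CC}
If $\phi(0)=0$, then $\int_0^\infty e^{p\phi-t}dt\le\exp\bigl(h+\frac1{N-1}\int_0^\infty|\phi'|^Ndt\bigr)$.
\end{lemma}

We identify a radial $u$ with the nondecreasing function $w(t)=\al^{1/p}u(e^{-t/(N(1-\beta))})$ on $\R$. Put $f(w)=F(\al^{-1/p}w)$ and
\[
m(t)=(N(1-\beta))^{-N}e^{-t/(1-\beta)},\qquad E_T(w)=\int_{-\infty}^T(w'^N+mw^N)\,dt .
\]
Then
\[
\|u\|^N=E_\infty(w),\qquad \|u\|_N^N=\int_\R mw^Ndt,\qquad J_F(u)=\frac{|B_1|}{1-\beta}\int_\R f(w)e^{-t}dt.
\]
Note that $e^{-t}\le Cm$ for $t\le0$ and $m\le Ce^{-t}$ for $t\ge0$. Since $m$ decreases, Young's inequality applied to $(w^N)'$ gives
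\begin{equation}\label{trace}
m(t)^{1/p}w(t)^N\le NE_t(w).
\end{equation}
With $A=\al A_0$ and $H=\frac12S^{1/p}$, we have $w\in X_S$ if and only if, for some $T$,
\begin{equation}\label{XS}
w(T)=H,\qquad E_T(w)\le\tfrac12,\qquad E_\infty(w)-E_T(w)\le\tfrac12,\qquad T\le S/2-A+1 .
\end{equation}

The function $g(t)=\al G(e^{-t/(N(1-\beta))})$ solves $(g'^{N-1})'=mg^{N-1}$, so $E_t(g)=gg'^{N-1}$. By \eqref{trace}, $g'/g\ge cm^{1/N}$. Thus $g$ decays faster than every exponential at $-\infty$. At $+\infty$, \eqref{G} gives $g=t+A+O(e^{-ct})$ and $g'=1+O(e^{-ct})$.

For $x,y\ge0$ let $R(x,y)=x^N-y^N-Ny^{N-1}(x-y)$, which is comparable to $(x+y)^{N-2}(x-y)^2$. For nondecreasing $v,V$ with finite $E_T$ that vanish at $-\infty$, put
\[
\cB_T(v,V)=\int_{-\infty}^T\bigl(R(v',V')+mR(v,V)\bigr)dt .
\]
Suppose that $N(V'^{N-1})'=NmV^{N-1}-U$, and that $V'\le C$ and $|U|\le CmV^{N-1}$ near $-\infty$. Integration by parts gives
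\begin{equation}\label{breg}
E_T(v)-E_T(V)=NV'(T)^{N-1}(v-V)(T)+\int_{-\infty}^TU\,(v-V)\,dt+\cB_T(v,V).
\end{equation}
If $V,V'\ge c$ on $[-1,\infty)$ and $T\ge 0$, then $\cB_T$ controls $\int_{-1}^0(v-V)^2+\int_{-1}^T(v'-V')^2$, and so
\begin{equation}\label{point}
|v(t)-V(t)|^2\le C(1+t)\,\cB_T(v,V),\qquad0\le t\le T .
\end{equation}

\begin{lemma}\label{loc}
If $w(T)=H$ and $E_T(w)\le1/2$, then $T\ge S/2-A-o(1)$ as $S\to\infty$, uniformly in $w$. If \eqref{XS} holds and $S$ is large, then $v=S^{1/N}w$ satisfies $\cB_T(v,g)\le C$, $v\le C$ on $(-\infty,0]$, and $|v(t)-t|\le C\sqrt{1+t}$ on $[0,T]$.
\end{lemma}
\begin{proof}
We have $v(T)=S/2$ and $E_T(v)\le S/2$, so $T\to\infty$ by \eqref{trace}. Now \eqref{breg} with $V=g$ gives
\[
0\le\cB_T(v,g)\le(N-1+o(1))(T+A-S/2)+o(1).
\]
The assertions follow from this and \eqref{point}.
\end{proof}

\begin{lemma}\label{beta0}
Let $\beta=0$. Then $I_1=N-1$, and $d>\lam_0$ if $N\ge3$.
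\end{lemma}
\begin{proof}
Multiply the equation of $g$ by $Ng'$ and integrate. As $m'=-m$, we get $N-1=\int mg^N=I_1$.

Next apply \eqref{breg} with $V=g$ and $v=(t+B)_+$, and let $T\to\infty$. This gives $B+N^{-N}N!\,e^B-A\ge N(B-A)$. Choosing $e^B=(N-1)N^N/N!$ we find $A\ge B-1$. Since $\lam_0=|B_1|N^N/(N-1)!$, for $N\ge3$ we obtain
\[
\frac d{\lam_0}\ge\frac{N-1}Ne^{h-1}\ge\frac23e^{1/2}>1 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{red}}
Let $F$ be a model and $q_j=N\mu_j$. The region $t>T$ is governed by
\begin{equation}\label{D}
D(S)=e^{-S/2}\sup\Bigl\{\int_0^\infty f(w)e^{-t}dt:\ w(0)=H,\ w'\ge0,\ \int_0^\infty w'^Ndt\le\frac12\Bigr\}.
\end{equation}
The next lemma is proved in Section 6.

\begin{lemma}\label{inner}
For large $S$, the supremum in \eqref{D} is attained by a function with $w^p\le2S$. There is a function $\mathcal D$, smooth near the origin and depending only on $N$ and the exponents, such that $D(S)=\mathcal D(S^{-1},(a_jS^{-\mu_j})_j)+O(e^{-cS})$ and
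\[
\mathcal D(\ep,\eta)=e^h\Bigl(1+\kappa_N\ep+\sum_j\eta_j\Bigr)+O(\ep^2+|\eta|^2).
\]
\end{lemma}

In the region $t<T$ the optimal profile is a perturbation of $g$.

\begin{lemma}\label{outer}
For small $\nu\in\R^k$ there is a positive increasing solution $V_\nu$ of
\begin{equation}\label{Vnu}
(V'^{N-1})'=MV^{N-1},\qquad M=m-e^{-t}\sum_j\nu_jV^{q_j-N},
\end{equation}
with $V_0=g$ and $V_\nu(-\infty)=0$. Uniformly in $\nu$, we have $V_\nu'\le C$ on $\R$, $V_\nu,V_\nu'\ge c$ on $[-1,\infty)$, and, up to errors $O(e^{-ct})$ as $t\to\infty$,
\[
V_\nu'=1,\qquad V_\nu=t+B(\nu),\qquad E_t(V_\nu)=t+B(\nu)+\sum_j\nu_jW_j(\nu).
\]
Here $W_j(\nu)=\int_\R V_\nu^{q_j}e^{-t}dt$ and $B(\nu)$ are analytic, and
\begin{equation}\label{B}
B(\nu)=A+\frac1{N-1}\sum_j\nu_jW_j(0)+O(|\nu|^2).
\end{equation}
\end{lemma}
\begin{proof}
In terms of $Y=V/V'$, equation \eqref{Vnu} reads $Y'=1-MY^N/(N-1)$. Let $Y_0=g/g'$. We look for
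\[
Y=Y_0+Z,\qquad V=g\exp\int_t^\infty\Bigl(\frac1{Y_0}-\frac1Y\Bigr).
\]
Since $pmY_0^{N-1}=Ng''/g'$, it suffices to solve $Z=\mathcal T(Z,\nu):=g'^{-N}\int_{-\infty}^tg'^N\mathcal R$, where
\[
(N-1)\mathcal R=-m\bigl(Y^N-Y_0^N-NY_0^{N-1}Z\bigr)+Y^Ne^{-t}\sum_j\nu_jV^{q_j-N}.
\]
We allow complex $\nu$ and continuous complex $Z$, with norm $\|Z\|_*=\sup_t|Z(t)|/Y_0(\min\{t,0\})$. Powers of $V$ are defined through the exponential above.

Let $\|Z\|_*$ be small. Then $|1/Y_0-1/Y|$ is at most $C(1+t)^{-2}$ for $t\ge0$ and at most $g'/(3g)$ for $t\le0$. Hence $|V|\le C(1+t)$ for $t\ge0$ and $|V|\le Cg^{2/3}$ for $t\le0$. Therefore
\[
g'^N|\mathcal R|\le C(\|Z\|_*^2+|\nu|)\,g^N\times\begin{cases}m,&t\le0,\\e^{-t/2},&t>0.\end{cases}
\]
As $\int_{-\infty}^tmg^N\le E_t(g)=g'^NY_0$, we get $\|\mathcal T(Z,\nu)\|_*\le C(\|Z\|_*^2+|\nu|)$. The map $\mathcal T$ is bounded and is holomorphic at each fixed $t$, so it is holomorphic. The implicit function theorem gives a holomorphic solution $Z_\nu$, which is real for real $\nu$. The bounds on $V$ show that $W_j$ is analytic.

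As $t\to\infty$ we have $Y=t+B+O(e^{-ct})$ with $B=A+\int_\R g'^N\mathcal R$, and this gives \eqref{B}. Next, $V'=V/Y$ is bounded below on $[-1,\infty)$ and tends to $1$. The convergence is exponential because $(\ln V')'=MY^{N-1}/(N-1)$. On $t\le0$ we have $M>0$, so $V'$ is increasing there and hence bounded. The remaining expansions follow from $V=YV'$ and $E_t(V)=VV'^{N-1}+\int_{-\infty}^t(m-M)V^N$.
\end{proof}

We now prove Theorem \ref{red} in four steps. Put $\ep=1/S$, $D=D(S)$, $x_j=\al^{-(N-1)\mu_j}C_jS^{-\mu_j}$ and $P(v)=\sum_jx_jv^{q_j}$.

$\bullet$ \emph{Step 1: intermediate values of $F$ are negligible.} Let $w$ satisfy \eqref{XS} and let $v=S^{1/N}w$. The difference $f(w)-P(v)$ vanishes where $w$ is below a fixed positive constant, and it is $O(e^{w^p})$ elsewhere. At points $t\le T$ where it is nonzero, Lemma \ref{loc} gives $t\ge cS^{1/N}$ and
\[
w^p=v(v/S)^{p-1}\le2^{1-p}v\le(1-c)t.
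\]
Hence
\begin{equation}\label{middle}
\int_{-\infty}^Tf(w)e^{-t}dt=\int_{-\infty}^TP(v)e^{-t}dt+O(e^{-cS^{1/N}}).
\end{equation}

$\bullet$ \emph{Step 2: choice of the profile.} For two unknowns $(\zeta,L)$ set $\theta=(1+\ep\zeta)^{-1}$ and $\nu_j=q_j\theta^{q_j}x_j/(pL)$. Consider the system
\begin{equation}\label{sys}
\zeta\sum_{i=1}^{N-1}\theta^{-i}=2\sum_j\nu_jW_j(\nu),\qquad L=De^{B(\nu)-\zeta/2}.
\end{equation}
For $x=0$ it has the solution $(0,De^A)$, with invertible Jacobian. So it has a solution depending smoothly on $(\ep,D,x)$ near $(0,e^h,0)$. By \eqref{B}, the linear terms of $B(\nu)$ and $\zeta/2$ cancel. Thus the smooth function $\mathcal N(\ep,D,x)=L+\sum_jx_j\theta^{q_j}W_j(\nu)$ satisfies
\begin{equation}\label{N}
\mathcal N=De^A+\sum_jx_jW_j(0)+O(\ep^2+|x|^2).
\end{equation}
Let $V=\theta V_\nu$, $K=(N-1)\theta^N$ and $T_*=S/2+\zeta/2-B(\nu)$. Then
\[
N(V'^{N-1})'=NmV^{N-1}-\frac KLP'(V)e^{-t},\qquad L=De^{S/2-T_*},\qquad \mathcal N=L+\int_\R P(V)e^{-t}dt .
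\]
We have $T_*=S/2-A+o(1)$. For $T=S/2+O(1)$, Lemma \ref{outer} and the first equation of \eqref{sys} give
\begin{equation}\label{match}
V(T)=\frac S2+\theta(T-T_*)+O(e^{-cS}),\qquad E_T(V)=\frac S2+\theta^N(T-T_*)+O(e^{-cS}).
\end{equation}

$\bullet$ \emph{Step 3: upper bound.} Let $w,v,T$ be as in Step 1, and put
\[
\cB=\cB_T(v,V),\qquad \ell=\frac1L\int_{-\infty}^TP'(V)(v-V)e^{-t}dt .
\]
Since $v+V\le C(1+t_+)$ and $q_j\ge N$, we have
\begin{align*}
|P'(V)|&\le C|x|(1+t_+)^{q_k}V^{N-1},\\
|P(v)-P(V)-P'(V)(v-V)|&\le C|x|(1+t_+)^{q_k}R(v,V).
\end{align*}
Integrate these, using $e^{-t}\le Cm$ and the Cauchy--Schwarz inequality for $t\le0$, and \eqref{point} for $t\ge0$. We obtain
\begin{equation}\label{taylor}
|\ell|\le C|x|\sqrt\cB,\qquad\int_{-\infty}^T\bigl(P(v)-P(V)\bigr)e^{-t}dt\le L\ell+C|x|\cB .
\end{equation}
Inserting $v(T)=S/2$, $E_T(v)\le S/2$ and \eqref{match} in \eqref{breg} gives
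\[
\ell+\cB/K\le T-T_*+O(e^{-cS}).
\]
In particular $\cB\le C$. By \eqref{D},
\[
\int_T^\infty f(w)e^{-t}dt\le Le^{T_*-T}\le L(1-\ell+C\ell^2-c\cB)+O(e^{-cS}).
\]
Add this to \eqref{middle} and use \eqref{taylor}. The terms linear in $\ell$ cancel, and $-cL\cB$ absorbs the other terms involving $\cB$ because $x\to0$. Hence $\int_\R f(w)e^{-t}dt\le\mathcal N+O(e^{-cS^{1/N}})$.

$\bullet$ \emph{Step 4: lower bound.} Let $\de=e^{-c'S}$ with $c'>0$ small, let $T=T_*+\de$, and let $w_*$ be the maximizer from Lemma \ref{inner}. Define
\[
w(t)=H\,\frac{V(t)}{V(T)}\quad(t\le T),\qquad w(t)=H+(1-\de)\bigl(w_*(t-T)-H\bigr)\quad(t\ge T).
\]
By \eqref{match}, $S\,E_T(w)=S/2+(\theta^N-N\theta)\de+o(\de)<S/2$. The energy on $(T,\infty)$ is at most $(1-\de)^N/2+CS^{N-1}e^{-T}<1/2$. So $w\in X_S$.

Since $|f'/f|\le CS$ on the range of $w_*$, we have $\int_T^\infty f(w)e^{-t}dt=L+O(S\de)$. Together with \eqref{middle}, this gives $\int_\R f(w)e^{-t}dt=\mathcal N+O(e^{-cS^{1/N}})$.

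We have proved that $\cM_F(S)=\frac{|B_1|}{1-\beta}\mathcal N(\ep,D(S),x)+O(e^{-cS^{1/N}})$. The theorem follows from Lemma \ref{inner}, \eqref{N} and the identity $\frac{|B_1|}{1-\beta}\al^{-(N-1)\mu_j}W_j(0)=I_{\mu_j}$. \qed

\medskip
Theorem \ref{red} applies to general $F$ \emph{by comparison}. If $F\ge F_0$ near zero and near infinity for a model $F_0$, we may change $F_0$ in between so that $F\ge F_0$ everywhere. Then $\cM_F\ge\cM_{F_0}$. Upper bounds are obtained in the same way.

\section{Proof of Theorem \ref{main}}
Let $F$ be admissible. We write $MT=MT(N,\beta,F)$ and $d_*=\max\{d_{ncl},d_{nvl}\}$. Note that $|F|\le C\Phi_N(s)$.

We first check that
\begin{equation}\label{ge}
MT\ge d_* .
\end{equation}
For critical $F$, comparison with $(1-\de)$ times a model gives $MT\ge d$. For $\beta=0$, take a bounded $v$ with $\|\na v\|_N=\|v\|_N=1$. As in \cite{Ishi,Ng}, let $u_\de(x)=\de^{1/N}v((\de/(1-\de))^{1/N}x)$. Then $u_\de\to0$ uniformly as $\de\to0$, and
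\begin{equation}\label{van}
\|u_\de\|=1,\qquad\|u_\de\|_N^N=1-\de,\qquad\|u_\de\|_{2N}^{2N}=\de(1-\de)\|v\|_{2N}^{2N}.
\end{equation}
So $J_F(u_\de)\to C(F)$. As also $J_F(0)=0$, \eqref{ge} follows.

\begin{lemma}\label{conc}
Let $u_n$ be radial with $\|u_n\|\le1$ and $\|u_n\|_N\to0$. Then $\limsup J_F(u_n)\le d_{ncl}$. If $J_F(u_n)\ge d$ for all $n$, then $u_n\in X_{S_n}$ for large $n$, with $S_n\to\infty$.
\end{lemma}
\begin{proof}
Choose $T_n$ with $E_{T_n}(w_n)=\frac12E_\infty(w_n)$, and let $H_n=w_n(T_n)=\frac12S_n^{1/p}$. Lemma \ref{sub} applied to $\min\{w_n,H_n\}$ shows that $\int_{-\infty}^{T_n}|f(w_n)|e^{-t}dt\to0$.

Along a subsequence where $H_n$ is bounded, we have
\[
|f(w_n)|\le Cw_n^N+C\Phi_N\bigl(2^{1/N}(w_n-H_n)_+^p\bigr).
\]
Lemma \ref{sub}, applied to $w_n/2$ and to $2^{1/(Np)}(w_n-H_n)_+$, then gives $J_F(u_n)\to0$.

Along a subsequence where $H_n\to\infty$, Lemma \ref{inner} for the function $e^{w^p}$ gives
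\[
J_F(u_n)\le(d_{ncl}+o(1))\,e^{S_n/2-A-T_n}+o(1).
\]
The first claim now follows from Lemma \ref{loc}. If $J_F(u_n)\ge d$, then $H_n\to\infty$ and $T_n\le S_n/2-A+o(1)$, so \eqref{XS} holds.
\end{proof}

\begin{lemma}\label{comp}
If $MT>d_{nvl}$ and some radial maximizing sequence satisfies $\|u_n\|_N^N\to m_0>0$, then $MT$ is attained. In particular, $MT$ is attained if $MT>d_*$.
\end{lemma}
\begin{proof}
We may assume that $u_n\to u$ weakly and almost everywhere. As $\limsup\|\na u_n\|_N<1$, Lemma \ref{sub} gives
\begin{equation}\label{higher}
\limsup_{n\to\infty}\int_{\R^N}|x|^{-N\beta}\Phi_N(q\al u_n^p)\,dx<\infty\quad\text{for some }q>1 .
\end{equation}
So $|x|^{-N\beta}F(u_n)$ converges in $L^1_{\rm loc}$. Also $u_n(x)\le C/|x|$, so $F(u_n)=(C(F)+o(1))u_n^N$ as $|x|\to\infty$, uniformly in $n$. If $\beta>0$, it follows that $MT=J_F(u)$. If $\beta=0$, it follows that
\[
MT=Q+C(F)m_0,\qquad Q=J_F(u)-C(F)\|u\|_N^N .
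\]
Here $Q>0$ because $MT>d_{nvl}$, and so $u\ne0$. As in \cite{Ng}, let $\tilde u=u(\cdot/\tau)$ with $\tau^N=m_0/\|u\|_N^N\ge1$. Then $\|\tilde u\|\le1$ and $J_F(\tilde u)=\tau^NQ+C(F)m_0\ge MT$.

The last assertion follows from the first and Lemma \ref{conc}.
\end{proof}

For nonexistence we suppress the intermediate values of $F$, in the spirit of \cite{Thizy,IMNS}. For large $n$, let $\chi_n$ be a $C^1$ diffeomorphism of $[0,\infty)$ such that $\chi_n(t)\le t$, $\chi_n(t)=t$ outside $[1/n,n+1]$, and $\chi_n(n)\le2/n$.

\begin{lemma}\label{non}
Let $F$ be nondecreasing on $\R_+$ and let $d_*>0$. Assume the following.
\begin{description}
\item (a) If $d_{ncl}=d_*$, then $\cM_F(S)<d$ for all large $S$.
\item (b) If $d_{nvl}=d_*$, then $J_F(u)<d_*$ whenever $\|u\|\le1$ and $\|\na u\|_N$ is small enough.
\end{description}
Let $F_n(t)=F(\chi_n(|t|))$. Then $MT(N,\beta,F_n)$ is not attained for large $n$.
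\end{lemma}
\begin{proof}
Otherwise, along a subsequence, there are radial maximizers $u_n$ with $\|u_n\|_N^N\to m_0$. By \eqref{ge} for $F_n$, we have $J_F(u_n)\ge J_{F_n}(u_n)\ge d_*$.

If $m_0=0$, Lemma \ref{conc} gives $d_{ncl}=d_*$ and contradicts (a).

If $m_0>0$, then \eqref{higher} holds, so the set $\{u_n>n\}$ contributes $o(1)$ to $J_{F_n}(u_n)$. Hence
\[
d_*\le(C(F)+o(1))\int_{\R^N}|x|^{-N\beta}\min\{u_n,2/n\}^Ndx+o(1)\le d_{nvl}\,m_0+o(1).
\]
(For $\beta>0$ the integral tends to $0$, as one sees by splitting it at a large radius.) Thus $d_{nvl}=d_*$ and $m_0=1$. Then $\|\na u_n\|_N\to0$, which contradicts (b).
\end{proof}

$\bullet$ \emph{Existence.} In case (i), either $MT>0=d_*$ or $u=0$ is a maximizer.

In case (ii), choose finite $a'<a(F)$ and $C'<C(F)$ with $\Lambda:=a'+\kappa_N+I_1C'/d>0$. By comparison, $\cM_F(S)\ge d+d\Lambda/S+O(S^{-2})$. So $MT>d=d_*$.

In case (iii), choose $b'<b(F)$ and $v$ in \eqref{van} with $b'\|v\|_{2N}^{2N}>C(F)$. For small $\de$,
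\[
J_F(u_\de)\ge(1-\de)\bigl(C(F)+\de b'\|v\|_{2N}^{2N}\bigr)>C(F)=d_* .
\]
In each case Lemma \ref{comp} gives a maximizer.

$\bullet$ \emph{Nonexistence.} Let $C_1,b,a$ be the prescribed values. Take an even $C^1$ function $F$, strictly increasing on $\R_+$, equal to $C_1|t|^N+bt^{2N}+t^{4N}$ near zero. Near infinity let $F=e^s(1+a/s-s^{-3/2})$ in the critical case and $F=e^{s/2}$ in the subcritical case. Since (i) fails, $d_*>0$. We verify the hypotheses of Lemma \ref{non}.

If $d_{ncl}=d_*$, then the failure of (ii) and Theorem \ref{red} give $\cM_F(S)\le d-dS^{-3/2}+O(S^{-2})$. So (a) holds.

If $d_{nvl}=d_*$, then $\beta=0$, and $b\le C_1/B_N$ since (iii) fails. Hence
\[
F(t)\le C_1|t|^N+\frac{C_1}{B_N}t^{2N}+C\sum_{j\ge4(N-1)}\frac{s^j}{j!}\qquad\text{for all }t.
\]
Let $\|u\|\le1$ with $\de=\|\na u\|_N^N>0$ small. By Lemma \ref{sub} applied to $u/(2\de^{1/N})$, the sum contributes $O(\de^3)$ to $J_F(u)$. So $J_F(u)\le C_1(1-\de)(1+\de)+O(\de^3)<C_1$, and (b) holds.

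Thus $F_n$ is the required function for large $n$. Under the last assumptions of the theorem, $F\le\Phi_N(s)$ near zero and near infinity. Then $F_n\le\Phi_N(s)$ everywhere for large $n$. \qed

\section{Proofs of Theorem \ref{all} and Corollary \ref{cor}}
\begin{proof}[Proof of Theorem \ref{all}]
Fix $k$. We compare $F$ with the two models whose coefficients are $C_j,a_j$ for $j<k$, and $C_k\pm1$, $a_k\pm1$ for $j=k$. Apply Taylor's formula to $\mathcal H$. The exponents are closed under addition, and a monomial of degree at least two that involves $a_j$ or $C_j$ is $O(S^{-\mu_j-1})$. Therefore
\[
\cM_F(S)=d+\sum_{j<k}m_jS^{-\mu_j}+O(S^{-\mu_k}),\qquad m_j=d\,a_j+I_{\mu_j}C_j+Q_j,
\]
where $Q_j$ is a polynomial in $(a_i,C_i)_{i<j}$. It does not depend on $k$, by uniqueness of asymptotic expansions. We have $Q_1=d\kappa_N$, and $Q_j=0$ for $1<\mu_j<2$.

Define $a_j^*$ recursively by the equations $m_j=0$. If $j$ is the first index with $a_j\ne a_j^*$, then
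\[
\cM_F(S)=d+d(a_j-a_j^*+o(1))S^{-\mu_j}.
\]
The same holds for every $\widetilde F$ with the same expansions. So (b) implies (a), by Lemma \ref{comp}. If instead $a_j<a_j^*$, then (a) fails by Lemma \ref{non}.

It remains to show that (a) fails when $a_j=a_j^*$ for all $j$. In this case $\cM_F(S)-d$ decays faster than every power. Let $w\in X_S$. By \eqref{middle} and Lemma \ref{loc}, the region $t\le T$ contributes $O(1/S)$ to $J_F$. Fix $K_0$ so large that $w^p\ge K_0S$ implies $w^p\le2^{1/N}(w-H)^p$. On that set, H\"older's inequality gives $w^p\le2^{(1-p)/N}(t-T)$, so the set contributes $O(e^{-T})$. Hence, if $J_F(w)\ge d/2$ and $S$ is large, the set $\{H^p\le w^p\le K_0S\}$ contributes at least $d/3$.

Choose a positive, continuous, decreasing $\varphi$ which decays faster than every power and satisfies $|\cM_F(S)-d|=o(\varphi(K_0S))$. Let $\widehat F=F$ for $|t|\le1$, and $\widehat F=\max\{F(1),(1-\varphi(s))F\}$ for $|t|>1$. Then $\widehat F\le F$ is admissible and nondecreasing, and it has the same expansions as $F$. For large $S$,
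\[
\cM_{\widehat F}(S)\le\max\Bigl\{\frac d2,\ \cM_F(S)-\frac d3\varphi(K_0S)\Bigr\}<d .
\]
Lemma \ref{non} applied to $\widehat F$ shows that (a) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first show that, for all $N$ and $\beta$, there is $\bar\lam>0$ with
\begin{equation}\label{lin}
J_\Phi(u)\le d+\bar\lam\|u\|_N^N\qquad\text{whenever }\|u\|\le1 .
\end{equation}
Otherwise there are radial $u_n$ with $\|u_n\|\le1$ and $J_\Phi(u_n)>d+n\|u_n\|_N^N$. Then $\|u_n\|_N\to0$, so $u_n\in X_{S_n}$ with $S_n\to\infty$ by Lemma \ref{conc}. Comparison gives $J_\Phi(u_n)\le d+C/S_n$, while Lemma \ref{loc} gives $\|u_n\|_N^N\ge c/S_n$. This is a contradiction.

(i) For $q>N$ we have $a(F)=0$ and $C(F)=\lam_0<d$, so Theorem \ref{main}(ii) applies.

Now let $F_\lam=\Phi-\lam|t|^N$ and $\lam_c=\lam_0+\kappa_Nd/(N-1)$. Recall that $I_1=N-1$ and that $p<2$. By comparison, for large $S$,
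\[
\cM_{F_{\lam_c}}(S)\ge d+\frac{\al^N}{N!}I_pS^{-p}+O(S^{-2})>d,\qquad\cM_{F_\lam}(S)<d\quad\text{for fixed }\lam>\lam_c .
\]
The function $\lam\mapsto MT(N,0,F_\lam)$ is continuous, nonincreasing and at least $d$. By \eqref{lin} it equals $d$ for large $\lam$. Let $\lam^*$ be the first point where it equals $d$. Then $\lam^*>\lam_c$.

For $\lam<\lam^*$ there is a maximizer, by Lemma \ref{comp} if $d_{nvl}\le d$, and otherwise by Theorem \ref{main}(iii), since $b(F_\lam)=+\infty$. For $\lam>\lam^*$, a maximizer would give $MT(N,0,F_{\lam^*})>d$, which is false.

For $\lam=\lam^*$, take radial maximizers $u_n$ for $\lam_n\uparrow\lam^*$, with $\lam_1>\lam_c$. They form a maximizing sequence for $\lam^*$, and $J_{F_{\lam_1}}(u_n)>d$. Since $\cM_{F_{\lam_1}}(S)<d$ for large $S$, Lemma \ref{conc} shows that $\|u_n\|_N\not\to0$. So Lemma \ref{comp} gives a maximizer.

(ii) Let $\varrho=r/N>1$. By dilation, the problem is equivalent to maximizing
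\[
\Bigl(\frac{1-(1-\de)^\varrho}\de\Bigr)^{1-\beta}J_\Phi(u),\qquad\de=\|u\|_N^N,
\]
over $\|u\|=1$. Concentrating sequences with $\de\to0$ and $J_\Phi\to d$ (see \cite{Ng}) show that the supremum is at least $\varrho^{1-\beta}d$. On the other hand,
\[
\frac{1-(1-\de)^\varrho}{\varrho\de}\le\int_0^1e^{-(\varrho-1)\de y}dy\le\frac1{1+(\varrho-1)\de/2}.
\]
For large $\varrho$ we have $(1+(\varrho-1)\de/2)^{1-\beta}>1+\bar\lam\de/d$ at $\de=1$, and hence on $(0,1]$ by concavity. By \eqref{lin}, every value of the functional is then strictly less than $\varrho^{1-\beta}d$.
\end{proof}

\section{An auxiliary variational problem}
We prove Lemma \ref{inner}. As in \cite{CC,MM,IMNS}, the maximizer is close to the Liouville profile. We write this profile as
\[
y_0(\tau)=\frac1{1+e^{\tau/(N-1)}},\qquad\xi_0(\tau)=\int_\tau^\infty y_0=-(N-1)\ln(1-y_0).
\]
The function $\rho_0=e^{-p\xi_0-\tau}=y_0^{N-1}(1-y_0)=-(y_0^{N-1})'$ is a probability density on $\R$. Taking $y_0$ as the variable of integration, we find $\int e^{-z\xi_0/(N-1)}\rho_0=\prod_{j=1}^{N-1}\frac j{j+z}$, and
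\begin{equation}\label{mom}
\int_\R(y_0-y_0^N)=\int_\R\xi_0\rho_0=(N-1)h,\qquad\frac{p(p-1)}2\int_\R\bigl(\xi_0-(N-1)h\bigr)^2\rho_0=\kappa_N .
\end{equation}

$\bullet$ \emph{Step 1: a smooth family of profiles.} Fix a smooth $\chi\ge0$, supported in $(-4/5,4/5)$ and equal to $1$ on $[-3/4,3/4]$. For small $(\ep,\eta)\in\R\times\R^k$ and $\xi\ge0$, put $\varrho=1-\ep\xi$ and
\[
\psi(\xi)=\chi(\ep\xi)\,\varrho^{p-1}e^{(\varrho^p-1)/\ep}\,\frac{Q(\varrho^p)}{Q(1)},\qquad Q(r)=1+\sum_j\eta_jr^{-\mu_j}\Bigl(1-\frac{\ep\mu_j}r\Bigr).
\]
The function $(1-(1-x)^p)/x$ is smooth and greater than $1$ on $[-4/5,4/5]$. So $\psi$ is smooth in $(\xi,\ep,\eta)$, and there is $c_0>0$ such that $\psi$ and each of its derivatives are $O(e^{-(1+c_0)\xi})$. We have $\psi(0)=1$. For $\ep=0$ we have $\psi=e^{-p\xi}$, whatever $\eta$ is.

We solve
\begin{equation}\label{ode}
y(\tau)^{N-1}=\int_\tau^\infty\psi(\xi(r))e^{-r}dr,\qquad\xi(\tau)=\int_\tau^\infty y ,
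\end{equation}
in the form $y=y_0(1+\phi)$, with $\phi$ small in the space $C_b(\R)$ of bounded continuous functions. Note that $|\xi-\xi_0|\le\|\phi\|_\infty\xi_0$. So $\psi(\xi(r))e^{-r}$ and each of its derivatives in $(\phi,\ep,\eta)$ are $O(\min\{e^{-r},e^{cr}\})$. After division by $y_0^{N-1}$, \eqref{ode} is therefore a smooth equation in $C_b(\R)$. It is solved by $\phi=0$ when $\ep=0$. Its linearization there is $(N-1)\phi+\mathcal K\phi$, where
\[
|\mathcal K\phi(\tau)|=\frac p{y_0(\tau)^{N-1}}\Bigl|\int_\tau^\infty\rho_0(r)\Bigl(\int_r^\infty y_0\phi\Bigr)dr\Bigr|\le p\int_\tau^\infty\xi_0(1-y_0)\sup_{[r,\infty)}|\phi|\,dr .
\]
Since $\xi_0(1-y_0)\in L^1(\R)$, iteration gives $\|\mathcal K^n\|\le C^n/n!$. So the linearization is invertible. We obtain a solution of \eqref{ode} which is smooth in $(\ep,\eta)$ and equals $y_0$ for $\ep=0$.

As $\tau\to-\infty$, $y$ and its derivatives in the parameters converge exponentially fast. Hence
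\[
\sigma=y(-\infty),\qquad\ell=\lim_{\tau\to-\infty}(\xi+\sigma\tau),\qquad e_*=\int_\R(\sigma^{N-1}y-y^N)\,d\tau
\]
are smooth in $(\ep,\eta)$. At $\ep=0$ they equal $1$, $0$ and $(N-1)h$. In particular $\sigma=1+\ep\sigma_1$ with $\sigma_1$ smooth.

$\bullet$ \emph{Step 2: the maximizer belongs to this family.} The functions in \eqref{D} satisfy $w\le H+2^{-1/N}t^{1/p}$. So a maximizer $w$ exists, by weak compactness and dominated convergence. For large $S$ we have $f'>0$ on $[H,\infty)$. Thus the constraint $w'\ge0$ may be dropped, after extending $f$ increasingly below $H$. The multiplier rule gives $\lam>0$ such that
\begin{equation}\label{EL}
w'(t)^{N-1}=\lam\int_t^\infty f'(w)e^{-r}dr,\qquad\int_0^\infty w'^Ndt=\frac12 .
\end{equation}
So $w'$ decays exponentially and $\gamma=w(\infty)$ is finite. Integrating by parts and using \eqref{EL}, we get
\begin{equation}\label{poh}
e^{S/2}D(S)=f(H)+\int_0^\infty f'(w)w'e^{-t}dt=f(H)+\frac{w'(0)^N}{p\lam}.
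\end{equation}

Let $\Sigma=\gamma^p\ge2^{-p}S$, $\ep=1/\Sigma$ and $\eta_j=a_j\Sigma^{-\mu_j}$. Define $\tau_0$ by $e^{-\tau_0}=\lam\gamma f'(\gamma)$, and put $\xi(\tau)=\Sigma-\Sigma^{1/N}w(\tau-\tau_0)$ for $\tau\ge\tau_0$. On the half-line where $\xi\le3\Sigma/4$ we have $f'(w)/f'(\gamma)=\psi(\xi)$, and so $y=-\xi'$ solves \eqref{ode} there.

For any two positive solutions on a half-line, the quotients $y/y_0$ tend to $1$ at $+\infty$. The supremum $\Delta(\tau)$ of their distance over $[\tau,\infty)$ satisfies $\Delta(\tau)\le C\int_\tau^\infty\xi_0\Delta$, so it vanishes by Gronwall's lemma. Thus $y$ coincides on this half-line with the solution of Step 1.

If $\xi$ reached $3\Sigma/4$, we would have $\Sigma/2=\int_{\tau_0}^\infty y^N\ge\frac34\sigma^{N-1}\Sigma-e_*$, which is false for large $S$. So the two solutions agree for all $\tau\ge\tau_0$. Also $\Sigma/2\le\sigma^{N-1}\xi(\tau_0)$, and hence $\tau_0\le-c\Sigma$.

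$\bullet$ \emph{Step 3: the function $\mathcal D$.} The identities in this step hold up to errors $O(e^{-c\Sigma})$. The energy constraint and the definition of $\ell$ give
\[
\sigma^{N-1}\xi(\tau_0)=\frac\Sigma2+e_*,\qquad\sigma\tau_0=\ell-\xi(\tau_0).
\]
Since $\xi(\tau_0)=\Sigma\bigl(1-\frac12(S/\Sigma)^{1/p}\bigr)$, we obtain
\[
\Bigl(\frac S\Sigma\Bigr)^{1/p}=2-(1+2\ep e_*)\sigma^{1-N},\qquad\tau_0+\frac\Sigma2=\frac\ell\sigma-\frac{e_*}{\sigma^N}+\frac{1-\sigma^{-N}}{2\ep}.
\]
Thus $\Sigma-S$ and $\tau_0+\Sigma/2$ are smooth functions of $(\ep,\eta)$. Their values at $\ep=0$ are
\begin{equation}\label{val}
\Sigma-S=2Nh-N\sigma_1,\qquad\tau_0+\frac\Sigma2=\frac N2\sigma_1-(N-1)h .
\end{equation}
In particular $w^p\le\Sigma\le2S$. Since $f(H)=O(e^{2^{-p}S})$ and $\gamma f'(\gamma)=p\Sigma e^\Sigma Q(1)$, formula \eqref{poh} becomes
\[
D(S)=Q(1)\,\sigma^N\exp\Bigl(\tau_0+\frac\Sigma2+\frac{\Sigma-S}2\Bigr).
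\]
The right side is smooth in $(\ep,\eta)$. By \eqref{val} it equals $(1+\sum_j\eta_j)e^h$ at $\ep=0$.

Finally, $(S^{-1},a_jS^{-\mu_j})=(\ep\Sigma/S,\ \eta_j(\Sigma/S)^{\mu_j})$. The right side defines a local diffeomorphism in the variables $(\ep,\eta)$ which is the identity on $\{\ep=0\}$. Composing with its inverse, we obtain a smooth $\mathcal D$ as in Lemma \ref{inner}, with $\mathcal D(0,\eta)=(1+\sum_j\eta_j)e^h$.

$\bullet$ \emph{Step 4: the constant $\kappa_N$.} It remains to show that $\ln D(S)=h+\kappa_N/S+o(1/S)$ when $f(w)=e^{w^p}$. For a competitor $w$ in \eqref{D}, put $z=S^{1/N}w-S$. Then $z(0)=-S/2$, $\int_0^\infty z'^N\le S/2$, and
\[
w^p=S+pz+\Omega,\qquad0\le S\Omega\le Cz^2 .
\]
Moreover $S\Omega\to\frac{p(p-1)}2z^2$ as $S\to\infty$, locally uniformly in $z$. Lemma \ref{CC} gives
\begin{equation}\label{ono}
\int_0^\infty e^{S+pz-t}dt\le e^{S/2+h}.
\end{equation}

For the upper bound, let $w$ be the maximizer and let $\rho$ be the probability density proportional to $e^{w^p-t}$ on $t>0$. In the variable $\tau=t+\tau_0$, Steps 1 and 2 show that $\rho\to\rho_0$ pointwise and $\rho\le Ce^{-c|\tau|}$. Dividing \eqref{poh} by \eqref{EL} at $t=0$ gives $w'(0)\int\rho\,w^{p-1}=1+O(e^{-cS})$, that is,
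\[
\sigma\int\rho\,(1-\ep\xi)^{p-1}d\tau=1+O(e^{-cS}).
\]
By \eqref{mom}, $\sigma_1(0,0)=h$. So $\Sigma-S\to Nh$ by \eqref{val}. It follows that
\[
z=(S/\Sigma)^{1/N}(\Sigma-\xi)-S\longrightarrow(N-1)h-\xi_0,\qquad|z|\le C(1+|\tau|).
\]
By \eqref{ono}, $D(S)\int\rho\,e^{-\Omega}\le e^h$. Jensen's inequality, dominated convergence and \eqref{mom} now give
\[
\ln D(S)\le h+\int\rho\,\Omega=h+\frac{\kappa_N+o(1)}S .
\]

For the lower bound, take $z(t)=-S/2+\int_0^ty_0(r-T_1)\,dr$, with $T_1$ chosen so that $\int_0^\infty z'^N=S/2$. By \eqref{mom}, we have $T_1=S/2+(N-1)h$ and $z=(N-1)h-\xi_0(t-T_1)$, up to errors $O(e^{-cS})$. Hence $e^{S+pz-t}=e^{S/2+h}\rho_0(t-T_1)(1+O(e^{-cS}))$. Using $e^\Omega\ge1+\Omega$ and \eqref{mom}, we conclude that
\[
D(S)\ge e^h\Bigl(1+\frac{\kappa_N+o(1)}S\Bigr).
\]
This completes the proof of Lemma \ref{inner}. \qed

\end{document}
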